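\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cA {\mathcal A}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of the Berry-Esseen inequality for
unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X = (X_1,\ldots,X_n)$ have a log-concave density that is even in each
coordinate, with $\EE X_i^2 = 1$ for all $i$. Klartag proved that for every
unit vector $\theta$, the Kolmogorov distance between $\sum_i \theta_i X_i$
and a standard gaussian variable is at most $C \sum_i \theta_i^4$. We give a
short proof, based on the Brascamp-Lieb variance inequality and on Esseen's
inequality. The new step is a monotone majorant for the characteristic
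function, valid at all frequencies, which is obtained by averaging $|\cos|$
over symmetric intervals. It replaces the smoothing, truncation and
unsmoothing steps of the original argument.
\end{abstract}

\section{Introduction}

Throughout this note, $X = (X_1,\ldots,X_n)$ is a random vector in $\RR^n$
whose density $f$ has three properties:
\begin{enumerate}
\item[(A)] Log-concavity: $f = e^{-H}$ for a convex function
$H: \RR^n \rightarrow (-\infty,\infty]$.
\item[(B)] Unconditionality: $f(x_1,\ldots,x_n) = f(|x_1|,\ldots,|x_n|)$
for all $x \in \RR^n$.
\item[(C)] Normalization: $\EE X_i^2 = 1$ for every $i$.
\end{enumerate}
The main example is the uniform distribution on a suitably scaled convex body
that is symmetric about each coordinate hyperplane. Our purpose is to give a
short proof of the following result of Klartag \cite{K}.

\begin{theorem} Assume (A), (B) and (C). If $\sum_i \theta_i^2 = 1$, then
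\begin{equation}
\sup_{\alpha \leq \beta} \left| \PP \left( \alpha \leq
\sum_{i=1}^n \theta_i X_i \leq \beta \right) - \frac{1}{\sqrt{2 \pi}}
\int_{\alpha}^{\beta} e^{-t^2/2} dt \right| \leq C \sum_{i=1}^n \theta_i^4,
\label{eq_main}
\end{equation}
with a universal constant $C$. In particular, for the sum
$(X_1 + \ldots + X_n)/\sqrt{n}$ the error is at most $C/n$.
\label{thm_main}
\end{theorem}

The rate $1/n$ is attained by the cube. Without convexity, symmetry leads to
bounds involving $\sum_i |\theta_i|^3$, see Goldstein and Shao \cite{GS}, and
these are never better than $1/\sqrt{n}$. Without symmetry, the rate $1/n$
holds for a typical direction $\theta$ whenever $X$ is isotropic and
log-concave. This is a recent theorem of Klartag \cite{K_typical}, which
builds on the work of Bobkov, Chistyakov and G\"otze \cite{BCG}. It gives no
information on a prescribed direction.

\medskip The proof in \cite{K} has two parts. The first establishes variance
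bounds, among them the thin shell estimate $\Var(|X|^2) \leq C n$, by means of
the Neumann Laplacian and transportation of measure. Simpler routes to such
bounds were found by Barthe and Cordero-Erausquin \cite{BC} and by Klartag
\cite{K_moment}; see also Kolesnikov and Milman \cite{KM}. We follow the
argument of \cite{K_moment}, and claim no novelty for this part. The thin
shell estimate is now known for all isotropic, log-concave vectors
\cite{KL, CK}, but we do not use that.

\medskip The second part of \cite{K} passes from variance bounds to
(\ref{eq_main}), and we know of no earlier simplification of it.
Conditioning on $|X_1|,\ldots,|X_n|$ leaves a Bernoulli sum, which may be
supported on a lattice. To overcome this, Klartag adds an auxiliary variable
with a compactly-supported Fourier transform, proves a Berry-Esseen bound for
the smoothed sum, and controls its large summands through a variance bound for
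truncated sums. He then removes the auxiliary variable by studying a
log-concave density near the point of maximal discrepancy.

\medskip None of these steps is needed here. As in \cite{K}, we start from the
fact that by (B), the characteristic function of $S = \sum_i \theta_i X_i$ is
\begin{equation}
\psi(t) = \EE e^{\sqrt{-1}\, t S} = \EE \prod_{i=1}^n \cos(t \theta_i X_i).
\label{eq_psi}
\end{equation}
Lattice effects arise because $|\cos|$ keeps returning to the value $1$. These
returns disappear once we integrate along the coordinate directions: we show
that each factor in (\ref{eq_psi}) may be replaced by a majorant that is
monotone in $|t|$. Thus all high frequencies are controlled by a single
moderate one, and Esseen's inequality applies directly to $S$.

\medskip Section \ref{sec_var} contains the one concentration estimate that we
need, and Section \ref{sec_avg} contains the monotone majorant. Theorem
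\ref{thm_main} is deduced in Section \ref{sec_berry}. Along the way we obtain
the thin shell estimate with the constant $96$. The appendix, which plays no
role in the proof of Theorem \ref{thm_main}, recovers the constant $16$ of
\cite{K}.

\medskip We fix the unit vector $\theta$ and set
$$ \delta = \sum_{i=1}^n \theta_i^4, \qquad
V = \sum_{i=1}^n \theta_i^2 X_i^2, \qquad
Q = \sum_{i=1}^n \theta_i^4 X_i^4, \qquad M = (V-1)^2 + Q. $$
Note that $0 < \delta \leq 1$ and $\EE V = 1$. We write
$\| W \| = (\EE W^2)^{1/2}$ for a random variable $W$. Positive universal
constants are denoted by $c$ and $C$, and $C$ need not be the same at each
occurrence.

\section{Convexity and the Brascamp-Lieb inequality}
\label{sec_var}

The goal of this section is to show that $M$ is of order $\delta$ in $L^2$. We
rely on three classical facts. First, marginals and convolutions of
log-concave densities are log-concave (Pr\'ekopa \cite{P}). Second, a real
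random variable with variance one and an even, log-concave density has
$p^{th}$ absolute moment at most $2^{-p/2} \Gamma(p+1)$ for $p \geq 2$ (see,
e.g., \cite{MP}). Hence,
\begin{equation}
\EE X_i^4 \leq 6, \qquad \EE X_i^8 \leq 2520 \qquad \qquad (i=1,\ldots,n).
\label{eq_moments}
\end{equation}
The third is the Brascamp-Lieb inequality (\cite[Theorem 4.1]{BL}; see
\cite[Theorem 2.2]{KM} for a version covering convex domains). Let $Y$ have
density $e^{-U}$ on an open, convex set $\Omega \subseteq \RR^n$, where $U$ is
smooth with a positive definite hessian. Then for any smooth
$g: \Omega \rightarrow \RR$ with $\EE g(Y)^2 < \infty$,
\begin{equation}
\Var g(Y) \leq \EE \left[ \left( \nabla^2 U(Y) \right)^{-1}
\nabla g(Y) \cdot \nabla g(Y) \right].
\label{eq_BL}
\end{equation}
The next lemma is a special case of \cite[Theorem 1.1]{K_moment}. We include
its derivation from (\ref{eq_BL}).

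\begin{lemma} For any polynomial $h: \RR \rightarrow \RR$,
$$ \Var h(V) \leq 16 \, \EE \left[ h'(V)^2 \, Q \right]. $$
\label{lem_var}
\end{lemma}

\emph{Proof:} Let $Z$ be a standard gaussian vector independent of $X$. The
vector $(X + \eps Z)/\sqrt{1 + \eps^2}$ satisfies (A), (B) and (C), it has a
smooth, positive density, and its mixed moments tend to those of $X$ as
$\eps \rightarrow 0$. We may therefore assume that $H$ is finite and smooth.

\medskip Put $Y_i = \sqrt{|X_i|}$. By (B), the density of $Y$ on
$\Omega = (0,\infty)^n$ is $e^{-U}$, where
$$ U(y) = H(y_1^2,\ldots,y_n^2) - \sum_{i=1}^n \log (4 y_i). $$
For $y \in \Omega$ and $v \in \RR^n$, write $x = (y_1^2,\ldots,y_n^2)$ and
$w = (y_1 v_1,\ldots,y_n v_n)$. Then,
$$ \nabla^2 U(y) v \cdot v = 4 \, \nabla^2 H(x) w \cdot w
+ 2 \sum_{i=1}^n \partial_i H(x) v_i^2 + \sum_{i=1}^n \frac{v_i^2}{y_i^2}
\geq \sum_{i=1}^n \frac{v_i^2}{y_i^2}. $$
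Indeed, $\nabla^2 H \geq 0$, and $\partial_i H(x) \geq 0$ since $H$ is even
and convex in the $i^{th}$ variable. Thus (\ref{eq_BL}) gives
$\Var g(Y) \leq \sum_i \EE (Y_i \, \partial_i g(Y))^2$. Take
$g(y) = h(\sum_i \theta_i^2 y_i^4)$, for which $g(Y) = h(V)$ and
$Y_i \, \partial_i g(Y) = 4 \theta_i^2 X_i^2 h'(V)$. \hfill $\square$

\begin{corollary} We have $\EE M \leq \| M \| \leq C \delta$.
\label{cor_M}
\end{corollary}

\emph{Proof:} By (\ref{eq_moments}) and the triangle inequality,
$\EE Q \leq 6 \delta$ and $\| Q \| \leq 51 \delta$. Set $W = (V-1)^2$. Lemma
\ref{lem_var} with $h(v) = v$ yields
\begin{equation}
\EE W = \Var V \leq 96 \delta.
\label{eq_shell}
\end{equation}
With $h(v) = (v-1)^2$ it yields $\Var W \leq 64 \, \EE [W Q]$. Therefore,
$$ \| W \|^2 = (\EE W)^2 + \Var W \leq
\| W \| \left( \EE W + 64 \| Q \| \right) \leq C \delta \| W \|. $$
Since $X$ has finite moments of all orders, $\| W \| < \infty$. Hence
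$\| W \| \leq C \delta$, and $\| M \| \leq \| W \| + \| Q \| \leq C \delta$.
\hfill $\square$

\section{Averaging over symmetric intervals}
\label{sec_avg}

We now turn to the monotone majorant. Fix an index $i$ and all coordinates of
$x$ other than $x_i$. By (A) and (B), for each $\lambda > 0$ the set
$J_{\lambda} = \{ x_i \in \RR \, ; \, f(x) > \lambda \}$ is an interval
symmetric about the origin, possibly empty, and
\begin{equation}
f(x) = \int_0^{\infty} 1_{J_{\lambda}}(x_i) \, d \lambda.
\label{eq_layer}
\end{equation}
For almost every choice of the other coordinates, all of these intervals are
bounded. Formula (\ref{eq_layer}) is Khinchine's familiar description of a
unimodal density as a mixture of uniform ones. For independent summands, the
following type of estimate is standard. The point is that (\ref{eq_layer}) is
an adequate substitute for independence.

\begin{lemma} There is a universal constant $c > 0$ such that for all
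$t \in \RR$,
$$ |\psi(t)| \leq \EE \exp \left( -c \sum_{i=1}^n
\min \{ t^2 \theta_i^2 X_i^2, 1 \} \right). $$
\label{lem_avg}
\end{lemma}

\emph{Proof:} Write $m(s) = \min \{ s^2, 1 \}$. The ratio
$$ \int_0^r (1 - |\cos s|) \, ds \, \bigg/ \int_0^r m(s) \, ds $$
is positive and continuous in $r \in (0,\infty)$. It tends to $1/2$ as
$r \rightarrow 0$ and to $1 - 2/\pi$ as $r \rightarrow \infty$, so it is
bounded below by some $c > 0$. Since $1 - c m \leq e^{-cm}$, rescaling shows
that for all $b \in \RR$ and $r > 0$,
$$ \int_{-r}^r |\cos (b s)| \, ds \leq \int_{-r}^r e^{-c \, m(b s)} \, ds. $$
Apply this on each interval $J_{\lambda}$ and integrate in $\lambda$. By
(\ref{eq_layer}) and Fubini's theorem,
\begin{equation}
\EE \left[ \, |\cos (b X_i)| \, G(X) \right] \leq
\EE \left[ e^{-c \, m(b X_i)} \, G(X) \right]
\label{eq_swap}
\end{equation}
for any measurable $G \geq 0$ that does not depend on the $i^{th}$ coordinate.
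Now (\ref{eq_psi}) gives $|\psi(t)| \leq \EE \prod_i |\cos(t \theta_i X_i)|$.
Use (\ref{eq_swap}) for $i = 1,\ldots,n$ in turn, with $b = t \theta_i$ and
with $G$ the product of the other $n-1$ factors at that stage.
\hfill $\square$

\medskip \emph{Remark.} For $X$ uniform on $\{ -1,1 \}^n$ we have
$M = \delta$, so the conclusion of Corollary \ref{cor_M} holds, yet the error
for $\sum_i X_i / \sqrt{n}$ is of order $1/\sqrt{n}$. It is Lemma
\ref{lem_avg} that distinguishes convex bodies from this example.

\section{The Berry-Esseen bound}
\label{sec_berry}

It remains to combine the two previous sections. Let $\Phi$ be the standard
gaussian distribution function. Esseen's inequality
\cite[Section XVI.3, Lemma 2]{feller} states that for a mean-zero random
variable $S$ with characteristic function $\psi$, and for any $L > 0$,
\begin{equation}
\sup_{x \in \RR} \left| \PP(S \leq x) - \Phi(x) \right| \leq
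\frac{2}{\pi} \int_0^{L} \frac{|\psi(t) - e^{-t^2/2}|}{t} \, dt + \frac{4}{L}.
\label{eq_esseen}
\end{equation}
We will take $L = 1/\delta$ and split the integral in two, as is customary
(see, e.g., \cite{BCG}). For the low frequencies, consider the random variable
$$ R(t) = \prod_{i=1}^n \cos(t \theta_i X_i) -
e^{-t^2/2} \left( 1 - \frac{t^2}{2} (V - 1) \right). $$
Since $\EE V = 1$, we have $\EE R(t) = \psi(t) - e^{-t^2/2}$.

\begin{lemma} For any $t \in \RR$ we have $|R(t)| \leq t^4 M$. If moreover
$V \geq 1/2$ and $|t \theta_i X_i| \leq 1$ for all $i$, then
$|R(t)| \leq t^4 M e^{-t^2/4}$.
\label{lem_taylor}
\end{lemma}

\emph{Proof:} Put $s_i = t \theta_i X_i$, so that $\sum_i s_i^2 = t^2 V$ and
$\sum_i s_i^4 = t^4 Q$. For all real $s$, both $\cos s$ and $e^{-s^2/2}$ lie
between $1 - s^2/2$ and $1 - s^2/2 + s^4/8$. Exchanging one factor at a time,
\begin{equation}
\left| \prod_{i=1}^n \cos s_i - e^{-t^2 V/2} \right| \leq
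\sum_{i=1}^n \frac{s_i^4}{8} \prod_{j \neq i}
\max \left\{ |\cos s_j|, e^{-s_j^2/2} \right\}.
\label{eq_tele}
\end{equation}
Each product on the right is at most $1$. Recall that
$0 \leq \cos s \leq e^{-s^2/2}$ for $|s| \leq 1$. Hence, under the additional
assumptions, the $i^{th}$ product equals
$e^{(s_i^2 - t^2 V)/2} \leq 2 e^{-t^2/4}$. Next, by Taylor's theorem for
$v \mapsto e^{-t^2 v/2}$ at $v = 1$,
\begin{equation}
\left| e^{-t^2 V/2} - e^{-t^2/2} \left( 1 - \frac{t^2}{2} (V-1) \right) \right|
\leq \frac{t^4}{8} (V-1)^2 e^{-t^2 \min \{ V, 1 \}/2}.
\label{eq_taylor}
\end{equation}
Both assertions follow by adding (\ref{eq_tele}) and (\ref{eq_taylor}).
\hfill $\square$

\medskip \emph{Proof of Theorem \ref{thm_main}:} Set $T = \delta^{-1/10}$, so
that $1 \leq T \leq 1/\delta$. Corollary \ref{cor_M} gives
\begin{equation}
T^8 \, \EE M^2 \leq C \delta^{6/5}.
\label{eq_T}
\end{equation}
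Let $\cA$ be the event that $4 T^4 M \leq 1$. On $\cA$ we have
$(V-1)^2 \leq 1/4$ and $T^4 Q \leq 1$, and consequently
\begin{equation}
V \geq 1/2 \qquad \text{and} \qquad |T \theta_i X_i| \leq 1
\quad \text{for all} \ i.
\label{eq_good}
\end{equation}

{\bf Step 1:} Let $0 \leq t \leq T$. On $\cA$ we use the second bound of Lemma
\ref{lem_taylor}. Off $\cA$ we use the first, together with $1 < 4 T^4 M$. In
either case,
$$ |R(t)| \leq t^4 e^{-t^2/4} M + 4 T^4 t^4 M^2. $$
Take expectations, divide by $t$ and integrate. By Corollary \ref{cor_M} and
(\ref{eq_T}),
\begin{equation}
\int_0^T \frac{|\psi(t) - e^{-t^2/2}|}{t} \, dt \leq
8 \, \EE M + T^8 \, \EE M^2 \leq C \delta.
\label{eq_low}
\end{equation}

{\bf Step 2:} Let $t \geq T$. On $\cA$, according to (\ref{eq_good}),
$$ \sum_{i=1}^n \min \{ t^2 \theta_i^2 X_i^2, 1 \} \geq
\sum_{i=1}^n T^2 \theta_i^2 X_i^2 = T^2 V \geq T^2/2. $$
By Markov's inequality, $\PP(\cA^c) \leq 16 T^8 \, \EE M^2$. Lemma
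\ref{lem_avg} and (\ref{eq_T}) thus imply that
$$ |\psi(t) - e^{-t^2/2}| \leq e^{-c T^2/2} + \PP(\cA^c) + e^{-T^2/2}
\leq C \delta^{6/5}, $$
as both exponentials are at most $C T^{-12} = C \delta^{6/5}$. Hence,
\begin{equation}
\int_T^{1/\delta} \frac{|\psi(t) - e^{-t^2/2}|}{t} \, dt \leq
C \delta^{6/5} \log (1/\delta) \leq C \delta.
\label{eq_high}
\end{equation}

Substituting (\ref{eq_low}) and (\ref{eq_high}) into (\ref{eq_esseen}) with
$L = 1/\delta$, we obtain $|\PP(S \leq x) - \Phi(x)| \leq C \delta$ for all
$x$. Since $S$ has no atoms, (\ref{eq_main}) follows by taking $x = \alpha$
and $x = \beta$. When $\theta_i = 1/\sqrt{n}$ for all $i$, we have
$\delta = 1/n$. \hfill $\square$

\section*{Appendix: The constant in the thin shell estimate}

For $\theta_i = 1/\sqrt{n}$, inequality (\ref{eq_shell}) reads
$\Var(|X|^2) \leq 96 n$. In \cite{K} one finds the better constant in
\begin{equation}
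\EE \left( |X| - \sqrt{n} \right)^2 \leq \frac{\Var(|X|^2)}{n} \leq 16.
\label{eq_16}
\end{equation}
For completeness we prove (\ref{eq_16}). The argument is the duality argument
of \cite{K}, carried out on all of $\RR^n$ as in \cite{BC}, with an
integration by parts in place of transportation of measure.

\medskip The first inequality holds because $|X| + \sqrt{n} \geq \sqrt{n}$.
For the second, we may assume that $H$ is finite and smooth, as in Lemma
\ref{lem_var}. For a smooth, compactly-supported function $u$, put
$\mathcal{L} u = \triangle u - \nabla H \cdot \nabla u$. All functions below
are evaluated at $X$. We use two standard facts (see \cite{CFM, BC}). The
functions $\mathcal{L} u$ are dense among the mean-zero functions in
$L^2(f \, dx)$, and
$$ \| \mathcal{L} u \|^2 = \sum_{i,j=1}^n \| \partial_i \partial_j u \|^2
+ \EE \left[ \nabla^2 H \, \nabla u \cdot \nabla u \right]
\geq \sum_{i=1}^n \| \partial_i^2 u \|^2. $$
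For a smooth function $v$ on $[-r,r]$, the Cauchy-Schwarz inequality gives
$$ \left| \int_{-r}^r 2 s \, v(s) \, ds \right| =
\left| \int_{-r}^r (r^2 - s^2) v'(s) \, ds \right| \leq
\left( \frac{8}{3} \int_{-r}^r s^4 ds \right)^{1/2}
\left( \int_{-r}^r v'(s)^2 ds \right)^{1/2}. $$
Apply this to $\partial_i u$ on the intervals in (\ref{eq_layer}), integrate,
and use Cauchy-Schwarz once more. Since $(8/3) \EE X_i^4 \leq 16$, we get
$|\EE [2 X_i \, \partial_i u]| \leq 4 \| \partial_i^2 u \|$. Integrating by
parts,
$$ \left| \EE \left[ (|X|^2 - n) \, \mathcal{L} u \right] \right| =
\left| \sum_{i=1}^n \EE [ 2 X_i \, \partial_i u ] \right| \leq
4 \sum_{i=1}^n \| \partial_i^2 u \| \leq 4 \sqrt{n} \, \| \mathcal{L} u \|. $$
By density, $\Var(|X|^2) \leq 16 n$. \hfill $\square$

\end{document}
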